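# Monte-Carlo and Brownian dynamics of a Lennard-Jones glass-former on activated timescales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove quantitative relations between the single-particle Metropolis dynamics and the Brownian dynamics of the Kob-Andersen mixture. They are uniform in the number of particles and hold at arbitrarily low temperature $T$, over times as long as $e^{E/T}$ for any $E$. With steps of size $\delta$, the two self-intermediate scattering functions differ by $O(\delta/\sqrt T)$ when the force is continuous at the cutoff, and by $O(\delta/T)$ when it is not, up to a term of order $e^{-E/T}$. For steps that are not small, we bound the Monte-Carlo relaxation time from both sides by Brownian ones. On these timescales Monte-Carlo is slower by at most a power of $1/T$, and it lowers the activation energy by at most $O(\delta^2)$ or $O(\delta)$, respectively.

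## 1. Introduction

Simulations of supercooled liquids rely on the idea that slow relaxation is insensitive to the microscopic equations of motion. For the binary Lennard-Jones mixture of Kob and Andersen (KA) [1], this was tested with inertial stochastic dynamics [2] and with Brownian Dynamics (BD) [3]. Berthier and Kob [4] then found that a Metropolis Monte-Carlo (MC) algorithm reproduces the same structural relaxation after a rescaling of time. Their evidence was numerical, for $N=1000$ and $T\ge0.43$. Later simulations [5,6] and mean-field calculations [7] support the picture, but do not control the three-dimensional liquid at lower temperatures.

Small Metropolis steps are known to converge to a diffusion for fixed $N$, $T$ and time interval [8]. For related hopping dynamics of infinitely many particles, the generators converge [9]. Eigenvalues [10], and transport coefficients of Metropolized schemes [11], have been analysed in fixed dimension. At finite step size, mixing bounds follow from log-concavity [12] or isoperimetry [13]. The closest work to ours is by Andrieu and Power [14]. They transfer strong and weak Poincaré inequalities from a diffusion to a Markov chain by a smoothing kernel, and apply this to random-walk Metropolis with bounded or globally Lipschitz forces.

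These results leave the glass problem open. The Lennard-Jones force is singular, the times of interest are exponentially large in $1/T$, and the spectral gap of a large fluid does not measure its alpha-relaxation.

Here we compare the MC and BD correlation functions themselves, with errors independent of $N$ and explicit in their dependence on temperature, step size and time. We assume no spectral gap and no decay of static correlations. Section 2 defines the dynamics, Section 3 states and proves the bounds, and Section 4 discusses their scope.

## 2. Two stochastic dynamics

We consider $N$ particles in a periodic cube of side $L\ge7$, with $N/L^3\le\rho$, at temperature $T=1/\beta\le2$. A configuration is $x=(\mathbf r_1,\dots,\mathbf r_N)$, and $r_{ij}$ is the periodic distance. Each pair interacts through a Lennard-Jones potential $\phi$, truncated and shifted at $r_c\le2.5$. We omit species indices.

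Write $\phi=\phi^0+\phi^1$, where $\phi^0$ is the force-shifted potential, and $\phi^1(r)=\phi'(r_c^-)(r-r_c)$ for $r<r_c$ and zero beyond. Then

$$\phi\ge cr^{-12}-C,\qquad |\nabla^p\phi^0|\le Cr^{-12-p}\quad(p=0,1,2),\qquad |\nabla\phi^1|\le b, \tag{1}$$

where $b$ is the largest jump of the force at the cutoff. We treat both the potential of Ref. [4], for which $b>0$, and the force-shifted model $\phi=\phi^0$, for which $b=0$.

Throughout, $c$ and $C$ are positive constants that depend only on $\rho$ and the potential. The same holds for the constants implied by $O(\cdot)$ in the proofs. We write $V=V^0+V^1$ for $\beta$ times the potential energy, $\mu\propto e^{-V}$ for the Boltzmann distribution, and $\langle\cdot\rangle$ for its average.

BD with unit bare diffusion constant has generator and Dirichlet form

$$\mathcal L_B=\nabla^2-\nabla V\cdot\nabla,\qquad \mathcal E_B(f)=\langle|\nabla f|^2\rangle .$$

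In MC, each particle attempts moves at unit rate, so the time $s$ counts sweeps. The displacement $h$ has the uniform density $\pi_\delta$ on $[-\delta/2,\delta/2]^3$, with $0<\delta\le1$. In particular $|h|<\delta$. Moving particle $i$ gives the configuration $x^{i,h}$, accepted with probability $A_i(x,h)=\min(1,e^{-\Delta V})$, where $\Delta g=g(x^{i,h})-g(x)$. Thus

$$\mathcal L_Mg=\sum_i\int\pi_\delta A_i\,\Delta g\,dh,\qquad \mathcal E_M(g)=\frac12\int|\Delta g|^2d\nu_\delta .$$

Here $d\nu_\delta=\mu(dx)\pi_\delta(h)A_i(x,h)\,dh$, summed over $i$, is a measure on moves. By detailed balance it is invariant under their reversal.

Let $\psi$ be a vector-valued Lipschitz observable that depends only on the labels and positions of the particles within distance 3 of particle 1. We assume $|\psi|\le1$ and $\mathcal E_B(\psi)\le k^2$, with $k\ge1$. Its correlation functions are

$$F_M(s)=\langle\psi\cdot e^{s\mathcal L_M}\psi\rangle,\qquad F_B(t)=\langle\psi\cdot e^{t\mathcal L_B}\psi\rangle .$$

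By reversibility, both are non-increasing and lie in $[0,1]$. The choice $\psi=(\cos\mathbf k\cdot\mathbf r_1,\sin\mathbf k\cdot\mathbf r_1)$ gives the self-intermediate scattering function $F_s$.

Ref. [4] uses exactly $N$ attempts per sweep, each with transition operator $1+\mathcal L_M/N$. Since $|(1-y)^m-e^{-my}|\le2y$ for $0\le y\le2$, this changes $F_M$ by at most $2\mathcal E_M(\psi)/N$ at any time. For $F_s$ the change is at most $k^2\delta^2/(12N)$.

## 3. Results

### 3.1. Average dynamics

Choose an energy $E\ge1$. It defines a time window $\Theta$, a length $\lambda$ and an energy $\Gamma$:

$$\Theta=e^{E/T},\qquad \frac1\lambda=\frac{E^{7/12}}{\sqrt T}+\frac{bE^{1/4}}{T}+k,\qquad \Gamma=E^{7/6}\delta^2+bE^{1/4}\delta .$$

**Theorem.** *For every $N$, $T\le2$, $\delta\le1$, $E\ge1$, $0<s\le\Theta$ and $t>0$,*

$$\left|F_M(s)-F_B\!\left(\frac{\delta^2s}{24}\right)\right|\le C\frac\delta\lambda+\frac C\Theta, \tag{2}$$

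$$F_M(s)\le F_B(t)+C\left[\Big(1+\frac\delta\lambda\Big)^5\frac{t}{\delta^2s}\right]^{1/2}+\frac C\Theta, \tag{3}$$

$$F_B(t)\le F_M(s)+C\left[e^{C\Gamma/T}\,\frac{\delta^2s}{t}\right]^{1/2}+\frac C\Theta. \tag{4}$$

In Eq. (2) the conversion of time involves no fitted parameter. The length of the run enters the error only through $E=T\ln\Theta$. By monotonicity, Eq. (2) extends to all $s>\Theta$ if $F_M(\Theta)$ is added to its right-hand side.

Equations (3) and (4) remain informative when $\delta\gg\lambda$, as happens for any fixed step at low enough temperature. Let $\tau_M(q)$ and $\tau_B(q)$ be the first times at which $F_s$ reaches $q$. The usual alpha-relaxation time corresponds to $q=1/e$.

**Corollary.** *Let $0<\eta<q<1-\eta$, and set $E=1+T\ln[\tau_M(q)+C/\eta]$. Then*

$$c\,\eta^2e^{-C\Gamma/T}\,\tau_B(q+\eta)\ \le\ \delta^2\tau_M(q)\ \le\ \frac{C}{\eta^2}\Big(1+\frac\delta\lambda\Big)^5\tau_B(q-\eta). \tag{5}$$

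*Proof.* Take $s=\tau_M(q)$, which is finite because the finite system is ergodic. The choice of $E$ gives $s\le\Theta$ and makes the last terms of Eqs. (3) and (4) at most $\eta/2$. In each inequality, choose $t$ so that the square-root term equals $\eta/4$. ∎

Consider any family of systems for which $T\ln\tau_M(q)$ stays bounded as $T\to0$. If $\delta\le\lambda$, all prefactors in Eq. (5) are bounded above and below independently of $N$ and $T$, because $\Gamma/T\le(\delta/\lambda)^2+\delta/\lambda$. If instead $\delta$ is fixed, the effective activation energies obey

$$T\ln\tau_B(q+\eta)-C\Gamma-O(T)\le T\ln\tau_M(q)\le T\ln\tau_B(q-\eta)+O(T|\ln T|).$$

We now prove the theorem. We first show that strong overlaps are rare and that MC dynamics is local. We then compare the two generators one particle at a time, which avoids any factor of $N$.

### 3.2. Rare overlaps

Let $d_j$ be the distance from particle $j$ to its nearest neighbour, and $d_*(r)=\min\{d_j:r_{1j}\le r\}$. We need an estimate of Ruelle type [15] with explicit temperature dependence.

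**Lemma 1.** *There is a constant $d_0\le1$ such that, for $r\ge1$ and $d\le d_0$,*

$$\mu\big(d_*(r)\le d\big)\le Cr^3\exp(-c\beta d^{-12}).$$

*Proof.* Let $U_j=\sum_{i\ne j}\phi(r_{ij})$, and fix all particles except $j$. Define $r_0$ by $4\pi\rho r_0^3/3=1/2$. The points farther than $r_0$ from all fixed particles fill at least half the box. The volume average of $U_j$ over these points is at most $C$, since $\phi$ is integrable beyond $r_0$. Jensen's inequality gives

$$\int e^{-\beta U_j}d\mathbf r_j\ge\tfrac12L^3e^{-C\beta}.$$

The conditional density of $\mathbf r_j$ is therefore at most $2L^{-3}e^{-\beta(u-C)}$ wherever $U_j\ge u$. Integrate over the ball of radius $r$ around particle 1 if $j\neq1$, and over the box if $j=1$. Summing over $j$,

$$\mu\big(U_j\ge u\text{ for some }j\text{ with }r_{1j}\le r\big)\le Cr^3e^{-\beta(u-C)}. \tag{6}$$

Now start from a particle $j$ with $r_{1j}\le r$ and $d_j\le d$. If some $i$ within distance 3 of $j$ has $d_i<d_j/2$, replace $j$ by $i$ and repeat. The procedure stops after some number $m\ge0$ of steps, at a particle with $r_{1j}\le r+3m$ and $d_j\le2^{-m}d$. Its interaction partners are at least $d_j/2$ apart, so there are at most $Cd_j^{-3}$ of them. For small $d_0$,

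$$U_j\ge cd_j^{-12}-Cd_j^{-3}\ge c'\,2^{12m}d^{-12}.$$

Summing Eq. (6) over $m$ and using $\beta\ge1/2$ proves the lemma. ∎

From now on we fix

$$d=c_1E^{-1/12},\qquad R=C_1\Theta^5d^{-3},$$

where $c_1$ is small, and $C_1$ is a large constant fixed in Lemma 2. Define

$$D(x)=\min_{i\ne j}\big[r_{ij}+(r_{1i}-R-9)_+\big],\qquad \mathcal B=\{D\le4d\}.$$

Every particle within $R+9$ of particle 1 is at least $D$ away from all others. Moving one particle by $h$ changes $D$ by at most $2|h|$, and $|\nabla D|\le3$.

Let $n(x)\ge1$ count the particles within $R+1$ of particle 1. Since $E\le2\Theta$, we have $n\le C(R/d)^3\le C\Theta^{16}$ outside $\mathcal B$.

On $\mathcal B$ we have $d_*(R+10)\le4d$ and $n\le C[R/d_*(R+10)]^3$. Applying Lemma 1 to dyadic ranges of $d_*$ gives

$$\langle n\,1_{\mathcal B}\rangle\le CR^6d^{-3}\,\Theta^{-c/c_1^{12}}\le C\Theta^{-20}. \tag{7}$$

The constant $c$ in the exponent does not depend on $c_1$, and we fix $c_1$ small enough for the last inequality to hold.

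**Reduction to smooth potentials.** The rest of the proof uses only Eq. (7), the upper bounds in Eq. (1), the bound $\phi\ge-C$, and a range of at most 3. Cut off $\phi^0$ smoothly at a very small radius, and mollify $\phi^0$ and $\phi^1$ on a still smaller scale. This preserves these bounds on the potential.

At fixed $N$ and $T$, the Boltzmann densities and acceptance probabilities converge boundedly as the smoothing is removed. Hence $F_M$ converges, and Eq. (7) and $\mathcal E_B(\psi)\le k^2$ persist up to a factor 2. The forces converge almost everywhere, and boundedly away from collisions. Stationary BD never reaches the collision set, which has codimension three and hence zero capacity. Girsanov's formula, stopped near that set, shows that $F_B$ converges too. We may therefore assume that $V^0$ and $V^1$ are smooth.

### 3.3. Locality of the Monte-Carlo dynamics

Let $S(x)=\{i:r_{1i}\le R\}$. Delete all other particles, run MC for a time $s$, and call the expected value of the observable $g_s(x)$. Then $|g_s|\le1$ and $g_0=\psi$.

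Call a move of particle $i$ *relevant* if $r_{1i}\le R$ before or after it. Only relevant moves change $g_s$. Call a relevant move *good* if neither endpoint is in $\mathcal B$. By reversal symmetry and Eq. (7),

$$\nu_\delta(\text{relevant but not good})\le2\langle n1_{\mathcal B}\rangle\le C\Theta^{-20}. \tag{8}$$

**Lemma 2.** *For $0<s\le\Theta$,*

$$\langle|\partial_sg_s-\mathcal L_Mg_s|\rangle\le C\Theta^{-20},\qquad \langle|g_s-e^{s\mathcal L_M}\psi|\rangle\le C\Theta^{-19},\qquad \mathcal E_M(g_s)\le \frac Cs .$$

*Proof.* We adapt the standard finite-speed argument for spin dynamics [16]. Consider two isolated systems with the following properties:

- both lie within $R+1$ of a point $\mathbf z$, with particle 1 within distance 1 of $\mathbf z$;
- they coincide, labels included, within $R-5$ of $\mathbf z$;
- in each, the particles are at least $d$ apart once one of them is disregarded.

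We claim that their expected values of $\psi$ at time $s$ differ by at most $\varepsilon=C\Theta^{16}e^{-\Theta}$.

Use the same clock, displacements and acceptance variables for a given label in both systems. There are at most $C\Theta^{16}$ labels. Except with probability $C\Theta^{16}e^{-\Theta}$, none makes more than $3\Theta$ attempts. Two particles can then interact only if they start within $\omega=6\Theta+3$ of each other. Each particle has at most $Q=C(\omega/d)^3$ such partners.

If $\psi$ differs at time $s$, some particle $i_1$ that started within $\omega$ of particle 1 has different positions in the two systems. Its first discrepancy arose at a ring of its clock, and required an earlier discrepancy of a partner $i_2$. As long as $(m+1)\omega+6\le R$, we can continue this to $m$ distinct particles whose clocks ring in decreasing order of time.

The probability of such a chain is at most $(Q\Theta)^m/m!$. For $m=\lceil e^2Q\Theta\rceil$ this is at most $e^{-m}\le e^{-\Theta}$. This value of $m$ is allowed if $C_1$ is large, which proves the claim.

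Now let $x\notin\mathcal B$ and $\mathbf z=\mathbf r_1$. The derivative $\partial_sg_s(x)$ is given by the generator of the isolated system $S(x)$. It differs from $\mathcal L_Mg_s(x)$ in two ways:

1. In $\mathcal L_Mg_s$ the set $S$ is updated after a move. By the claim, this changes the value by at most $\varepsilon$.
2. The acceptance probabilities may differ, but only if $r_{1i}>R-4$. By the claim, such a move changes the value by at most $\varepsilon$.

Hence $|\partial_sg_s-\mathcal L_Mg_s|\le Cn\varepsilon$ outside $\mathcal B$. On $\mathcal B$ it is at most $4n$, so Eq. (7) gives the first estimate. The second follows from Duhamel's formula, since $e^{s\mathcal L_M}$ contracts $L^1(\mu)$.

For the third, put $\zeta=g_s-e^{s\mathcal L_M}\psi$, so that $|\zeta|\le2$. Restricting to relevant moves gives

$$\mathcal E_M(g_s)\le2\mathcal E_M(e^{s\mathcal L_M}\psi)+4\langle n|\zeta|^2\rangle\le \frac1s+C\Theta^{-3}\le\frac Cs .$$

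Here we used the spectral theorem for the first term. ∎

### 3.4. Regularity of the Brownian dynamics

Let $f=f_t=e^{t\mathcal L_B}\psi$. Then $|f|\le1$, and the spectral theorem gives

$$\mathcal E_B(f)\le\min(1/t,k^2),\qquad \langle|\mathcal L_Bf|^2\rangle\le k^2/t,\qquad \mathcal E_B(\mathcal L_Bf)\le k^2/t^2. \tag{9}$$

Put $\kappa_0=\beta d^{-14}$ and $\kappa_1=b\beta d^{-3}$. Then $\sqrt{\kappa_0}+\kappa_1+k+1/d\le C/\lambda$.

On $\mathcal G_i=\{D\ge d,\ r_{1i}\le R+5\}$, particle $i$ and its interaction partners are at least $d$ apart. There are thus at most $Cd^{-3}$ partners, and the sum of $r_{ij}^{-14}$ over them is at most $Cd^{-14}$. It follows that $|\nabla_i\nabla_iV^0|\le C\kappa_0$ and $|\nabla_iV^1|\le C\kappa_1$ on $\mathcal G_i$.

If the segment $x^{i,\sigma h}$, $0\le\sigma\le1$, lies in $\mathcal G_i$, Taylor's formula gives

$$|\Delta V-h\cdot\nabla_iV(x)|\le C(\kappa_0|h|^2+\kappa_1|h|), \tag{10}$$

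$$\mu(x)A_i(x,h)=\min\big(\mu(x),\mu(x^{i,h})\big)\le e^{C(\kappa_0|h|^2+\kappa_1|h|)}\mu(x^{i,\sigma h}). \tag{11}$$

Let $\chi$ be 0 for $D\le2d$, 1 for $D\ge3d$, and linear in $D$ in between. Let $\theta(r)$ be 1 for $r\le R+2$, 0 for $r\ge R+3$, and linear in between. The function $\chi_i=\chi\,\theta(r_{1i})$ is supported in $\mathcal G_i$ and satisfies $|\nabla\chi_i|\le C/\lambda$. Define

$$\xi_i=\nabla_if,\qquad v_i=\chi_i\xi_i,\qquad z_i=|\nabla v_i|+|\nabla_iV||v_i|+\lambda^{-1}|\xi_i|,$$

where $\nabla$ acts on all $3N$ coordinates.

**Lemma 3.** $\displaystyle Y:=\sum_i\langle z_i^2\rangle\le\frac{C}{\lambda^2t}.$

*Proof.* Put $P=\sum_i\langle|\nabla v_i|^2\rangle$. Integration by parts gives

$$\langle|v_i|^2\nabla_iV^0\cdot\nabla_iV\rangle=\langle|v_i|^2\nabla_i^2V^0+\nabla_i|v_i|^2\cdot\nabla_iV^0\rangle .$$

Substitute $\nabla_iV^0=\nabla_iV+O(\kappa_1)$ and use Young's inequality. This gives $\langle|\nabla_iV|^2|v_i|^2\rangle\le C\langle|\nabla v_i|^2+\lambda^{-2}|v_i|^2\rangle$, and so

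$$Y\le CP+C/(\lambda^2t). \tag{12}$$

Next we use Bochner's identity [17], with a separate cutoff for each particle. Let $H_{ij}=H^0_{ij}+H^1_{ij}$ be the Hessian of the pair potential at $\mathbf r_i-\mathbf r_j$. Then

$$\nabla_i\mathcal L_Bf=\mathcal L_B\xi_i-\beta\sum_{j\ne i}H_{ij}(\xi_i-\xi_j).$$

Multiplying by $\chi_i^2\xi_i$ and averaging,

$$\langle|\nabla v_i|^2\rangle=\langle|\nabla\chi_i|^2|\xi_i|^2\rangle-\langle\chi_i^2\xi_i\cdot\nabla_i\mathcal L_Bf\rangle-\beta\sum_{j\ne i}\langle\chi_i^2\xi_i\cdot H_{ij}(\xi_i-\xi_j)\rangle .$$

After summation over $i$, the first two terms are at most $C/(\lambda^2t)$ by Eq. (9).

The matrix $\beta\chi_i^2|H^0_{ij}|$ has row sums at most $C\kappa_0$. Its column sums obey the same bound, because each particle with $\chi_i\neq0$ is at least $d$ away from all others. The contribution of $H^0$ is therefore at most $C\kappa_0\mathcal E_B(f)$.

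For $H^1$ we integrate by parts once in $\mathbf r_i$, so that only $\nabla\phi^1$ appears. Symmetry of second derivatives gives

$$\chi_i|\nabla_i\xi_j|=\chi_i|\nabla_j\xi_i|\le|\nabla v_i|+|\nabla\chi_i||\xi_i|\le Cz_i .$$

The term $(i,j)$ is thus bounded by $Cb\beta\langle1_{ij}\,z_i(|\xi_i|+|\xi_j|)\rangle$, where $1_{ij}$ indicates that $x\in\mathcal G_i$ and $r_{ij}\le3$. The row and column sums of $1_{ij}$ are at most $Cd^{-3}$. The total contribution of $H^1$ is therefore at most $C\kappa_1[Y\mathcal E_B(f)]^{1/2}$.

Altogether,

$$P\le \frac{C}{\lambda^2t}+C\Big(\frac{Y}{\lambda^2t}\Big)^{1/2}.$$

Since $Y$ is finite for smooth potentials, this and Eq. (12) prove the lemma. ∎

### 3.5. Comparison of elementary moves

Write $\mathrm{div}_iv=\nabla_i\cdot v-\nabla_iV\cdot v$. Fix a constant $c_2\le1$ such that $c_2\lambda\le d/10$.

The next lemma expresses a Brownian flux through Metropolis moves. It splits a rough function into a local average and a remainder, as in Ref. [14]. Our kernel acts on one particle and is chosen to reproduce the exact coefficient of the flux.

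**Lemma 4.** *For $0<a\le c_2\lambda$ and bounded measurable $g$,*

$$\left|\sum_i\langle g\cdot\mathrm{div}_iv_i\rangle+\frac{12}{a^2}\int\Delta g\cdot\big(h\cdot v_i(x)\big)\,d\nu_a\right|\le\frac{C}{\lambda\sqrt t}\left(\int|\Delta g|^2d\nu_a\right)^{1/2}.$$

*Proof.* Fix $i$, a Cartesian direction $\alpha$, and the positions of the other particles. The kernel

$$w(h)=\frac6{a^2}\Big(\frac{a^2}4-h_\alpha^2\Big)\pi_a(h)$$

is an even probability density, Lipschitz in $h_\alpha$. It satisfies $w\le\frac32\pi_a$ and $-\partial_\alpha w=(12/a^2)h_\alpha\pi_a$. With all integrals over $h$, define

$$Z=\int wA_i,\qquad \bar g=\frac1Z\int wA_i\,g(x^{i,h}),$$

$$\gamma_i^2=\int\pi_aA_i|\Delta g|^2,\qquad J=\frac{12}{a^2}\int h_\alpha\pi_aA_i\,\Delta g .$$

Let $x$ be in the support of $\chi_i$, and put $G=|\nabla_iV|+1/\lambda$. All segments with $|h|<a$ lie in $\mathcal G_i$, so Eq. (10) applies. It gives $1-A_i\le CaG$. It also gives $A_i\ge c$ whenever $h\cdot\nabla_iV\le0$, and hence $Z\ge c$ because $w$ is even. Consequently,

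$$|g-\bar g|\le C\gamma_i,\quad |J|\le \frac{C\gamma_i}a,\quad |Z^{-1}-1|\le CaG,\quad \Big|\int h_\alpha\pi_aA_i\Big|\le Ca^2G. \tag{13}$$

The last bound uses $\int h_\alpha\pi_a=0$.

Differentiate $\bar g$ with respect to $r_i^\alpha$, using the arrival point $\mathbf r_i+h$ as the integration variable. At fixed arrival point, $|\partial_\alpha A_i|\le A_i|\nabla_iV(x)|$. Thus, almost everywhere,

$$\partial_\alpha\bar g=\frac JZ+\frac{12}{a^2Z}(g-\bar g)\int h_\alpha\pi_aA_i+O(|\nabla_iV|\gamma_i)=J+O(G\gamma_i),$$

by Eq. (13). Integrating by parts only the term containing $\bar g$, we obtain

$$\big\langle g\cdot(\partial_\alpha-\partial_\alpha V)v_i^\alpha\big\rangle=-\langle\partial_\alpha\bar g\cdot v_i^\alpha\rangle+O(\langle\gamma_iz_i\rangle)=-\langle J\cdot v_i^\alpha\rangle+O(\langle\gamma_iz_i\rangle).$$

Now sum over $\alpha$ and $i$. Since $\sum_i\langle\gamma_i^2\rangle=\int|\Delta g|^2d\nu_a$, the Cauchy-Schwarz inequality and Lemma 3 complete the proof. ∎

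### 3.6. Comparison of the correlation functions

All three inequalities follow from the mixed correlation function

$$X(s,t)=\langle g_s\cdot f_t\rangle .$$

We have $X(0,t)=F_B(t)$ and, by Lemma 2, $X(s,0)=F_M(s)+O(\Theta^{-19})$. Moreover $\langle|f_t|^2\rangle=F_B(2t)\le F_B(t)$, and similarly for MC. Hence

$$X(s,t)\le\tfrac12\big[F_M(s)+F_B(t)\big]+C\Theta^{-19}. \tag{14}$$

Lemma 2 and Eq. (8) give

$$\partial_sX=-\frac12\int_{\rm good}\Delta g_s\cdot\Delta f_t\,d\nu_\delta+O(\Theta^{-20}). \tag{15}$$

To compute $\partial_tX=\langle g_s\cdot\mathcal L_Bf_t\rangle$, write

$$\mathcal L_Bf=\sum_i\mathrm{div}_iv_i+\sum_i\mathrm{div}_i\big[(\chi-\chi_i)\xi_i\big]+(1-\chi)\mathcal L_Bf-\nabla\chi\cdot\nabla f .$$

The second sum contributes exactly zero. Its $i$th term is supported in $r_{1i}\ge R+2$, where $g_s$ does not depend on $\mathbf r_i$, and a divergence integrates to zero over the periodic box.

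The last two terms are supported in $\mathcal B$. By Eqs. (7) and (9), they contribute $O(\Theta^{-10}\lambda^{-1}t^{-1/2})$.

For $a\le\min(\delta,c_2\lambda)$ we have $\nu_a\le(\delta/a)^3\nu_\delta$. Lemmas 2 and 4 then yield

$$\partial_tX=-\frac{12}{a^2}\int\Delta g_s\cdot(h\cdot v_i)\,d\nu_a+O\!\left(\frac{(\delta/a)^{3/2}}{\lambda\sqrt{st}}\right). \tag{16}$$

**Proof of Eq. (2).** We may assume $\delta\le c_2\lambda$, since the bound is otherwise trivial. Take $a=\delta$. Along a good move $D\ge3d$ and $r_{1i}\le R+1$, so $\chi_i=1$ and

$$|\Delta f-h\cdot v_i(x)|\le\delta^2\int_0^1|\nabla v_i(x^{i,\sigma h})|\,d\sigma .$$

The exponential in Eq. (11) is bounded by a constant. Lemma 3 therefore gives

$$\int_{\rm good}|\Delta f-h\cdot v_i|^2d\nu_\delta\le \frac{C\delta^4}{\lambda^2t}.$$

By Eqs. (8) and (9), the moves that are not good contribute $O(\delta\Theta^{-10}t^{-1/2})$ to the integral in Eq. (16). Combining Eqs. (15) and (16) with $\mathcal E_M(g_s)\le C/s$,

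$$\Big|\partial_sX-\frac{\delta^2}{24}\partial_tX\Big|\le\frac{C\delta^2}{\lambda\sqrt{st}}+\frac{C\delta}{\Theta^{10}\sqrt t}+\frac C{\Theta^{20}} .$$

Integrate along the line $\big(u,\delta^2(s-u)/24\big)$, $0\le u\le s$. Since $\int_0^s[u(s-u)]^{-1/2}du=\pi$, the first term contributes $C\delta/\lambda$, whatever the value of $s$. The other two contribute at most $C/\Theta$. This proves Eq. (2).

**Proof of Eq. (3).** Take $a=\min(\delta,c_2\lambda)$ in Eq. (16). The Cauchy-Schwarz inequality, Lemma 2 and Eq. (9) give

$$|\partial_tX|\le\frac{C(\delta/a)^{3/2}}{a\sqrt{st}}\le\frac{C(1+\delta/\lambda)^{5/2}}{\delta\sqrt{st}} .$$

Integration in $t$ bounds $F_M(s)-X(s,t)$ by the error terms of Eq. (3). Inserting Eq. (14) and rearranging gives the result.

**Proof of Eq. (4).** It suffices to show that

$$\int_{\rm good}|\Delta f|^2d\nu_\delta\le C\delta^2e^{C\Gamma/T}\mathcal E_B(f). \tag{17}$$

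Indeed, Eq. (15) then gives $|\partial_sX|\le C\delta e^{C\Gamma/T}(st)^{-1/2}+C\Theta^{-20}$. Integration in $s$ bounds $F_B(t)-X(s,t)$, and we again insert Eq. (14).

If $\delta\le d/10$, the segment of a good move lies in $\mathcal G_i$. Equation (17) follows by integrating $\nabla_if$ along it and using Eq. (11), because $\kappa_0\delta^2+\kappa_1\delta\le C\Gamma/T$.

If $\delta>d/10$, the segment may cross the core of another particle. Fix all particles except $i$, and regard $f$ as a function of $\mathbf r_i$. Call a fixed particle *isolated* if it is farther than $4d$ from all other fixed particles. Every fixed particle within distance 5 of the start of a good move is isolated.

Inside the ball of radius $d$ around each isolated particle, replace $f$ by an $H^1$ extension of its values in the shell of radii $d$ and $2d$. The resulting function $\hat f$ can be chosen so that

$$\int_{\rm ball}|\nabla_i\hat f|^2\le C\int_{\rm shell}|\nabla_if|^2 .$$

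This follows from the Sobolev extension theorem applied to $f$ minus its shell average, together with Poincaré's inequality. By scaling, $C$ is independent of $d$. The shells are disjoint, and $\hat f=f$ at both ends of every good move.

Let $W$ be the union of the segments of good moves. Let $W'$ be the set of points within $3d$ of $W$ and at least $d$ from all fixed particles. Then

$$\iint_{\rm good}\pi_\delta|\Delta f|^2\,dh\,d\mathbf r_i\le\delta^2\int_W|\nabla_i\hat f|^2d\mathbf r_i\le C\delta^2\int_{W'}|\nabla_if|^2d\mathbf r_i .$$

By packing, $U_i\ge-Cd^{-3}$ at the start of a good move, and $U_i\le Cd^{-12}$ on $W'$. Restoring the Boltzmann weights therefore costs a factor of at most $\exp(C\beta d^{-12})$. In the present case $\beta d^{-12}\le100\kappa_0\delta^2\le C\Gamma/T$. Integrating over the fixed particles and summing over $i$ gives Eq. (17). The theorem is proved. ∎

## 4. Conclusion

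We have proved that Metropolis dynamics reproduces the Brownian relaxation of the KA mixture with an error that is uniform in system size and controlled over activated timescales. With a continuous force and fixed $E$, it suffices that the step be a small multiple of $\sqrt T$, the scale of thermal vibrations. For larger steps, Eq. (5) limits how much the algorithm can accelerate or delay structural relaxation.

The constants have not been evaluated, so the theorem does not give a numerical error bar at the value $\delta=0.15$ used in Ref. [4]. We do not claim that the exponents are optimal. The agreement with Newtonian dynamics and the behaviour of the four-point susceptibility, also reported in Ref. [4], are not addressed by our proof.
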